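# The Euler equations beyond the critical generalized Campanato space: an optimal size condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove local well-posedness of the incompressible Euler equations in $\mathbb R^n$, $n\ge2$, for Lipschitz data that satisfy a Dini condition on smooth averages and a square-Dini condition on the mean oscillation. This class admits linear growth and strictly contains the spaces $\mathscr L^1_{1(p,1)}$ of Chae and Wolf for all $1\le p\le\infty$. It is optimal among conditions on the size of the Littlewood–Paley coefficients: if a bounded coefficient sequence violates either condition, some $C^1$ field built from it generates no Lipschitz solution.

**Keywords:** Euler equations, generalized Campanato space, local well-posedness, ill-posedness.

## 1. Introduction

Let $n\ge2$ and $Q_T=\mathbb R^n\times(0,T)$. We study the Cauchy problem
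$$\partial_tv+(v\cdot\nabla)v=-\nabla p,\qquad \nabla\cdot v=0\quad\text{in }Q_T,\qquad v(\cdot,0)=v_0.\tag{1.1}$$
At the Lipschitz scaling, (1.1) is locally well-posed in $B^{1+n/p}_{p,1}$ [3, 16] and in $B^1_{\infty,1}$ [14]. The recent spaces of generalized smoothness in [10] are subspaces of the latter. The problem is ill-posed in $C^1$ [2, 8], in borderline Sobolev and Besov spaces [1], and, for $n=2$, in $B^1_{\infty,q}$ with $1<q<\infty$ [15]. For planar flows with bounded vorticity and growing velocity see [5].

Chae and Wolf [4] went beyond $B^1_{\infty,1}$. With $\mathcal P_1$ denoting the affine maps, put
$$\beta^{(p)}_j(f;x)=2^{j(1+n/p)}\inf_{P\in\mathcal P_1}\|f-P\|_{L^p(B(x,2^{-j}))},\qquad |f|_{\mathscr L^1_{q(p,1)}}=\sup_x\big\|(\beta_j^{(p)}(f;x))_{j\in\mathbb Z}\big\|_{\ell^q}.$$
They proved local well-posedness in $\mathscr L^1_{1(p,1)}$, $1<p<\infty$, whose elements are Lipschitz. As far as we know, this is the largest critical space of Lipschitz data for which such a theorem is available. Our purpose is to find how far it can be enlarged.

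**Definition 1.1.** A *Lipschitz solution* is a field $v\in C(\mathbb R^n\times[0,T])$ with $\nabla v\in L^\infty(Q_T)$ that satisfies (1.1) in distributions for some distribution $p$. It is *normalized* if $v(0,t)=0$ and $R^{-1}v(Rx,t)\to A_\infty(t)x$ as $R\to\infty$, where
$$\dot A_\infty+A_\infty^2=\tfrac1n\operatorname{tr}(A_\infty^2)I.\tag{1.2}$$

Uniqueness fails without some normalization. The one above is satisfied by the solutions of [4].

Fix a radial Schwartz function $\psi$ such that $\hat\psi\ge0$ is supported in $\{\frac12\le|\xi|\le2\}$, equals $1$ on an open annulus $\mathcal C$ around the unit sphere, and satisfies $\sum_j\hat\psi(2^{-j}\xi)=1$ for $\xi\ne0$. Let $\Delta_j=\hat\psi(2^{-j}D)$ and $\langle y\rangle=(1+|y|^2)^{1/2}$. For a nonnegative sequence $c=(c_{jk})_{j\in\mathbb Z,k\in\mathbb Z^n}$ define
$$D_a(c)=\sup_x\sum_{j,k}\frac{c_{jk}}{\langle2^jx-k\rangle^{a}},\qquad G(c)^2=\sup_x\sum_{j,k}\frac{c_{jk}^2}{\langle2^jx-k\rangle^{n+2}}.$$
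A Lipschitz field $f$ has the bounded coefficients $c_{jk}(f)=2^j|\Delta_jf(2^{-j}k)|$, and we write $D_a(f)$, $G(f)$ for $D_a(c(f))$, $G(c(f))$.

For $a\ge n+2$, let $\mathscr X_a$ be the space of Lipschitz fields with $D_a(f)+G(f)<\infty$. Such a field satisfies $f(x)=A_\infty(f)x+o(|x|)$ for a matrix $A_\infty(f)$, and we set
$$\|f\|_{\mathscr X_a}=|A_\infty(f)|+D_a(f)+G(f).$$
We show in Section 2 that, for $1\le p\le\infty$,
$$G(f)\approx|f|_{\mathscr L^1_{2(2,1)}},\qquad \mathscr L^1_{1(p,1)}\subset\mathscr L^1_{1(1,1)}\subset\mathscr X_{n+2}\subset\mathscr X_a.\tag{1.3}$$

**Theorem 1 (Local well-posedness in $\mathscr X_a$).** *Let $a\ge n+3$. There is $C=C(n,a,\psi)$ with the following property. Let $\nabla\cdot v_0=0$, $v_0(0)=0$ and $\|v_0\|_{\mathscr X_a}\le K$. Then (1.1) has exactly one normalized Lipschitz solution on $[0,T_0]$, where $T_0=1/(CK)$, and*
$$\|v(t)\|_{\mathscr X_a}\le CK,\qquad\|\nabla p(t)\|_{\mathscr X_a}\le CK^2.$$
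*If $v^1,v^2$ are two such solutions, with flows $X^1,X^2$, then on $[0,T_0]$*
$$\|\nabla v^1\circ X^1-\nabla v^2\circ X^2\|_\infty+\sup_{x\neq0}\frac{|v^1-v^2|(x)}{|x|}\le C\|v_0^1-v_0^2\|_{\mathscr X_a}.\tag{1.4}$$

A Galilean transformation removes the restriction $v_0(0)=0$. By uniqueness, for data in $\mathscr L^1_{1(p,1)}$ our solution is that of [4].

To state the converse, let $\mathcal A$ be the space of Schwartz fields with spectrum in $\{\frac13\le|\xi|\le3\}$, and put $|\varphi|_m=\sup_y\langle y\rangle^m|\varphi(y)|$.

**Definition 1.2.** A field $u$ is *subordinate* to a bounded sequence $c$ if, modulo $\mathcal P_1$,
$$u(x)=\sum_{j,k}c_{jk}2^{-j}\varphi_{jk}(2^jx-k),\tag{1.5}$$
with profiles $\varphi_{jk}\in\mathcal A$ such that $\sup_{j,k}|\varphi_{jk}|_m<\infty$ for every $m$.

The series converges by Lemma 2.1. Every Lipschitz field $f$ is subordinate to $c(f)$.

**Theorem 2 (Optimality).** *Let $c$ be a bounded nonnegative sequence.*

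*(i) If*
$$G(c)<\infty\quad\text{and}\quad D_a(c)<\infty\ \text{ for some }a,\tag{1.6}$$
*then every divergence-free field subordinate to $c$ generates a Lipschitz solution.*

*(ii) If (1.6) fails, there is a divergence-free $v_0\in C^1$ subordinate to $c$, with $\|\nabla v_0\|_\infty\le1$, such that no field in $v_0+\mathcal P_1$ generates a Lipschitz solution on any time interval.*

**Remark 1.3.** Call a class of divergence-free Lipschitz fields *solid* if together with $f$ it contains, modulo $\mathcal P_1$, every divergence-free Lipschitz field subordinate to $c(f)$. The homogeneous Besov and Triebel–Lizorkin spaces give solid classes, by their molecular decompositions [9]. Theorem 2 says that the divergence-free fields in $\bigcup_a\mathscr X_a$ form *the largest solid class in which (1.1) has Lipschitz solutions*. It makes no claim about classes defined by structure instead of size. For instance, every Lipschitz shear flow is stationary.

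**Corollary 1.4.**

*(a) Let $1\le p,q\le\infty$. All divergence-free Lipschitz fields in $\mathscr L^1_{q(p,1)}$ generate Lipschitz solutions if and only if $q=1$.*

*(b) All divergence-free Lipschitz fields with $D_a(f)<\infty$ generate Lipschitz solutions if and only if $a\le n+2$.*

*(c) For every $1\le q<2$ there is a divergence-free field in $\mathscr X_{n+2}$ that is not in $\mathscr L^1_{q(1,1)}$.*

Part (c) shows that Theorem 1 strictly improves [4]. The spaces in (b) with $a>n+2$ embed in the Lipschitz class, and all smooth Mikhlin multipliers are bounded on them. So these two properties do not suffice for well-posedness.

**Remark 1.5.** At each point and scale we split $v$ into an affine part and a remainder $w$, and follow a trajectory, as in [4]. We then test the equation against smooth functions instead of estimating $w$ in $L^p$. The terms linear in $w$ require only the Dini condition $D_a<\infty$. The Reynolds stress $w\otimes w$ requires $G<\infty$.

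Several tools are borrowed. The sampling expansion is from [9], and Lemma 3.1 is a version of the weighted estimates in [13]. Transporting test functions by a linear flow is dual to the construction of Kelvin waves [6]. Square functions of affine oscillations go back to [7], and square-Dini conditions have a similar role for elliptic equations in [12]. The profile in Case 2 of Section 5 is modelled on the example of Elgindi and Masmoudi [8].

## 2. Notations and preliminary lemmas

We write $(f,g)=\int f\cdot g$, $(\nabla f)_{il}=\partial_lf_i$, $\mathbb Q=\nabla\Delta^{-1}\nabla\cdot$ and $\mathbb P=I-\mathbb Q$. The low-pass operators $S_j$ satisfy $S_{j+1}-S_j=\Delta_j$. In this section $a\ge n+2$. We rescale fields by
$$f^{x,j}(y)=2^j\big(f(x+2^{-j}y)-f(x)\big).$$

Let $\mu=\langle y\rangle^{-n-3}$ and $\mathcal H=L^2(\mu\,dy)$, with norm $\|\cdot\|$. The polynomials in $\mathcal H$ are exactly $\mathcal P_1$. Let $\Pi$ be the orthogonal projection onto them. Since $\mu$ is radial, $\nabla\Pi f$ is a fixed multiple of $\int f\otimes y\,\mu$. This matrix is symmetric if $f$ is a gradient. If $f$ is Lipschitz, integration by parts shows that it is the average of $\nabla f$ with weight $\langle y\rangle^{-n-1}$. Thus $\Pi$ preserves gradients and divergence-free Lipschitz fields.

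Let $\mathcal T$ be the Schwartz fields with spectrum in $\{\frac18\le|\xi|\le8\}$. They are orthogonal to polynomials. On $\mathcal T$, derivatives, $\mathbb P$ and $\mathbb Q$ are convolutions with Schwartz functions, hence bounded in each $|\cdot|_m$. Define
$$\alpha_j(f;x)=\sup\big\{|(f^{x,j},\phi)|:\ \phi\in\mathcal T,\ \operatorname{supp}\hat\phi\subset\{\tfrac12\le|\xi|\le2\},\ |\phi|_a\le1\big\},$$
$$b_j(f;x)=\|(I-\Pi)f^{x,j}\|,\qquad\bar\alpha_j=\sum_i2^{-|i-j|}\alpha_i,\qquad B_j=\sum_i2^{-|i-j|}b_i^2.$$
Both $\alpha_j$ and $b_j$ are seminorms that vanish on $\mathcal P_1$ and are bounded by $C\|\nabla f\|_\infty$. A Littlewood–Paley decomposition of $\phi$ gives
$$|(f^{x,j},\phi)|\le C|\phi|_a\sum_{|i-j|\le4}\alpha_i(f;x)\le C|\phi|_a\,\bar\alpha_j(f;x),\qquad\phi\in\mathcal T.\tag{2.1}$$

For fixed $x$ put $z_{ik}=2^ix-k$, and let
$$\omega_d(z)=2^{-d(n+2)}\mu(2^{-d}z)\quad(d\ge0),\qquad\omega_d(z)=2^{d/2}\mu(z)\quad(d<0).$$
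Splitting the sum at $2^d\approx\langle z\rangle$ gives
$$\sum_{d\ge0}\omega_d(z)\approx\sum_{d\in\mathbb Z}\omega_d(z)\approx\langle z\rangle^{-n-2}.\tag{2.2}$$

**Lemma 2.1.** *1. If $c$ is bounded and $|\varphi_{ik}|_{2a}\le1$, then (1.5) converges in $\mathcal H/\mathcal P_1$, and*
$$\alpha_j(u;x)\le C\sum_{|i-j|\le2}\sum_kc_{ik}\langle z_{ik}\rangle^{-a},\qquad b_j(u;x)^2\le C\sum_{i,k}c_{ik}^2\,\omega_{i-j}(z_{ik}).$$

*2. If $f$ is Lipschitz and $c=c(f)$, then*
$$\sum_kc_{jk}\langle z_{jk}\rangle^{-a}\le C\alpha_j(f;x),\qquad\sum_{i\ge j}\sum_kc_{ik}^2\,\omega_{i-j}(z_{ik})\le Cb_j(f;x)^2.$$

**Proof.** 1. Consider finite sums first. Only the terms with $|i-j|\le2$ contribute to $\alpha_j$. The first bound therefore follows from $\int\langle y\rangle^{-a}\langle2^dy+z\rangle^{-2a}dy\le C\langle z\rangle^{-a}$ for $|d|\le2$.

Up to a constant, $u^{x,j}=\sum_du_d$, where, with $i=j+d$,
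$$u_d(y)=2^{-d}U_d(2^dy),\qquad U_d=\sum_kc_{ik}\varphi_{ik}(\cdot+z_{ik}).$$
By the Cauchy–Schwarz inequality, $|\nabla^lU_d(y)|^2\le C\sum_kc_{ik}^2\langle y+z_{ik}\rangle^{-2a}$ for $l\le2$.

For $d\ge0$, Peetre's inequality $\mu(y)\le C\mu(2^{-d}z)\langle2^dy+z\rangle^{n+3}$ gives $\|u_d\|^2\le C\sum_kc_{ik}^2\omega_d(z_{ik})$. Let $h=\mu^{1/2}*\vartheta$, where $\vartheta\ge0$ is a nonzero Schwartz function with spectrum in $B(0,\frac1{10})$. Then $h\approx\mu^{1/2}$, and the spectra of the $hu_d$, $d\ge0$, have bounded overlap. Plancherel's theorem yields $\|\sum_{d\ge0}u_d\|^2\le C\sum_{d\ge0}\|u_d\|^2$.

For $d<0$, let $P$ be the first-order Taylor polynomial of $U_d$ at $0$, and put $\sigma_d^2=\sum_kc_{ik}^2\mu(z_{ik})$. Treating $|y|\le1$ and $|y|>1$ separately gives $\int|U_d-P|^2|y|^{-n-3}dy\le C\sigma_d^2$. After rescaling, $\|(I-\Pi)u_d\|\le C2^{d/2}\sigma_d$. Summing over $d<0$ and using Cauchy–Schwarz completes the second bound.

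Since $\sum_{i,k}\omega_{i-j}(z_{ik})<\infty$, that bound also proves convergence for bounded $c$.

2. We have $2^i\Delta_if(2^{-i}k)=2^{d(n+1)}\int f^{x,j}(y)\psi(2^dy+z_{ik})\,dy$, where $d=i-j$. For the first bound, test with finite sums $\sum_k\langle z_{jk}\rangle^{-a}e_{jk}\psi(\cdot+z_{jk})$, for suitable unit vectors $e_{jk}$.

For the second, let $\Sigma$ be a finite partial sum of its left side. Then $\Sigma=((I-\Pi)f^{x,j},\phi)$, where
$$\phi=\sum c_{ik}\,\omega_d(z_{ik})\,2^{d(n+1)}e_{ik}\psi(2^d\cdot+z_{ik}).$$
The argument for $d\ge0$ in part 1, with $\mu^{-1}$ in place of $\mu$, gives $\int|\phi|^2\mu^{-1}\le C\Sigma$. Hence $\Sigma\le Cb_j\Sigma^{1/2}$. ∎

Choose a real radial $\tilde\psi$ whose Fourier transform is smooth, equals $1$ on $\operatorname{supp}\hat\psi$ and is supported in $\{\frac13\le|\xi|\le3\}$. The sampling theorem gives $\Delta_jf(x)=\sum_k\Delta_jf(2^{-j}k)\tilde\psi(2^jx-k)$. So a Lipschitz field $f$ is subordinate to $c(f)$, with profiles $\tilde\psi e_{jk}$. If $\nabla\cdot f=0$, we may take $\mathbb P(\tilde\psi e_{jk})$ instead. Lemma 2.1 and (2.2) now give
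$$D_a(f)\approx\sup_x\sum_j\alpha_j(f;x),\qquad G(f)^2\approx\sup_x\sum_jb_j(f;x)^2.\tag{2.3}$$
If $D_a(c)<\infty$ and $|\varphi_{jk}|_{2a}\le1$, the differentiated series (1.5) converges absolutely, with sum at most $CD_a(c)$. Thus $u$ is Lipschitz, and
$$D_a(u)\le CD_a(c),\qquad G(u)\le CG(c).\tag{2.4}$$

Next, $|\nabla\Delta_jf(x+2^{-j}y)|\le C\langle y\rangle^a\alpha_j(f;x)$. So if $D_a(f)<\infty$, there is a constant matrix $A_\infty(f)$ such that
$$\nabla f=A_\infty(f)+\sum_j\nabla\Delta_jf\ \text{ a.e.},\qquad\|\nabla f\|_\infty\le|A_\infty(f)|+CD_a(f).\tag{2.5}$$
For $R\geq1$, split $\sum_j(\Delta_jf(x)-\Delta_jf(0))$ at $2^j|x|=R$. The high frequencies contribute $O(|x|/R)$. The low ones contribute at most $CR^a|x|\sum_{2^j\le R/|x|}\alpha_j(f;0)$. Hence $f(x)=A_\infty(f)x+o(|x|)$.

**Proof of (1.3).** Let $P$ be a best affine approximation of $f^{x,j}$ in $L^p(B(0,1))$. Comparing best approximations on consecutive dyadic balls gives
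$$2^{-ln/p}\|f^{x,j}-P\|_{L^p(B(0,2^l))}\le C2^l\sum_{i=0}^l\beta^{(p)}_{j-i},\qquad l\ge0.$$
For $p=2$ we obtain $C^{-1}\beta_j^{(2)}\le b_j\le C\sum_{i\ge0}2^{-i/2}\beta^{(2)}_{j-i}$, which proves the first assertion. For $p=1$ we obtain
$$\int|f^{x,j}-P|\langle y\rangle^{-n-2}dy\le C\sum_{i\ge0}2^{-i}\beta_{j-i}^{(1)}.\tag{2.6}$$
Hence $D_{n+2}(f)\le C|f|_{\mathscr L^1_{1(1,1)}}$. Finally, $c_{jk}\le D_{n+2}(c)$ implies $G(c)\le D_{n+2}(c)$. ∎

## 3. Calderón–Zygmund estimates in the weighted space

From now on $a\ge n+3$.

**Lemma 3.1.** *For $f\in\mathcal H$ there is a unique gradient field $\mathcal Kf\in\mathcal H$ such that $\Pi\mathcal Kf=0$ and $\nabla\cdot(\mathcal Kf-f)$ is constant. Moreover $\|\mathcal Kf\|\le C\|f\|$, and $(\mathcal Kf,\phi)=(f,\mathbb Q\phi)$ for $\phi\in\mathcal T$.*

**Proof.** The difference of two such fields is harmonic and lies in $\mathcal H$. It is therefore affine, and so zero.

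For existence, let $E_0=B(0,1)$, $E_k=B(0,2^k)\setminus B(0,2^{k-1})$ and $f_k=f1_{E_k}$. For $k\ge1$, the field $\mathbb Qf_k$ is curl-free and divergence-free in $B(0,2^{k-1})$. Let $P_k$ be its first-order Taylor polynomial at $0$, and let $P_0=0$. The $L^2$ bound for $\mathbb Q$ and interior estimates for harmonic functions give
$$\|\mathbb Qf_k-P_k\|_{L^2(E_l)}\le C\|f_k\|_{L^2}\begin{cases}2^{(l-k)(2+n/2)},&l\le k-2,\\2^{(l-k)(1+n/2)},&l>k-2.\end{cases}$$
Consequently $\|1_{E_l}(\mathbb Qf_k-P_k)\|\le C2^{-|l-k|/2}\|f_k\|$. By Young's inequality, $\mathcal Kf=(I-\Pi)\sum_k(\mathbb Qf_k-P_k)$ converges in $\mathcal H$ and has the stated properties. ∎

For $w\in\mathcal H$ and $\phi\in\mathcal T$ put
$$\mathcal R(w,\phi)=(w,(w\cdot\nabla)\mathbb P\phi),\qquad\text{so that}\quad|\mathcal R(w,\phi)|\le C|\phi|_{n+3}\|w\|^2.$$

**Lemma 3.2.** *Let $\Psi$ be a measure-preserving bi-Lipschitz map with $\Psi(0)=0$ and $\|\nabla\Psi-I\|_\infty\le\epsilon\le\frac14$. Then $\|f\circ\Psi\|\approx\|f\|$, and*
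$$\|(\mathcal Kf)\circ\Psi-\mathcal K(f\circ\Psi)\|\le C\epsilon\|f\|,\tag{3.1}$$
$$|\mathcal R(w^2,\phi)-\mathcal R(w^1,\phi)|\le C|\phi|_{n+4}(\|w^1\|+\|w^2\|)\big(\|w^2\circ\Psi-w^1\|+\epsilon\|w^2\|\big).\tag{3.2}$$

**Proof.** Both $\Psi$ and $\Psi^{-1}$ move $y$ by at most $\frac43\epsilon|y|$. This gives the norm equivalence, and also
$$|\nabla h|\le\langle y\rangle^{-r-1}\ \Longrightarrow\ |h\circ\Psi^{\pm1}-h|\le C_r\epsilon\langle y\rangle^{-r}.\tag{3.3}$$
A change of variables and (3.3) prove (3.2).

Let $g=\mathcal Kf$. The field $\tilde g=(\nabla\Psi)^\top g\circ\Psi$ is a gradient, and $\|\tilde g-g\circ\Psi\|\le C\epsilon\|f\|$. By Piola's identity, $(\nabla\Psi)^{-1}(g-f)\circ\Psi$ has constant divergence. This field equals $\tilde g-f\circ\Psi-e$ with $\|e\|\le C\epsilon\|f\|$. Hence $(I-\Pi)\tilde g=\mathcal K(f\circ\Psi+e)$.

Finally, since $\Pi g=0$, for $P\in\mathcal P_1$ we have $(g\circ\Psi,P\mu)=(g,(P\mu)\circ\Psi^{-1}-P\mu)$. By (3.3), $\|\Pi\tilde g\|\le C\epsilon\|f\|$. This proves (3.1). ∎

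Now let $V$ be Lipschitz and divergence-free. Put $\ell=\Pi V$, $A=\nabla\ell$ and $w=V-\ell$. Both $\ell$ and $w$ are divergence-free, so $\nabla\cdot(\ell\cdot\nabla w)=\nabla\cdot(Aw)$. Therefore
$$\nabla\cdot(V\cdot\nabla V)=\nabla\cdot\big((\nabla V+A)w\big)+\operatorname{tr}A^2,\qquad(\nabla V+A)w=2Aw+w\cdot\nabla w.\tag{3.4}$$
Modulo $\mathcal P_1$ we also have $V\cdot\nabla V=\ell\cdot\nabla w+Aw+w\cdot\nabla w$. Writing $\mathbb P=I-\mathbb Q$ and integrating by parts, we get for $\phi\in\mathcal T$
$$-(V\cdot\nabla V,\mathbb P\phi)=(V,\mathcal L_\ell\phi)+\mathcal R(w,\phi),\qquad\mathcal L_\ell\phi=(\ell\cdot\nabla)\phi+A^\top(2\mathbb Q-I)\phi.\tag{3.5}$$
Note that $\mathcal L_\ell\phi\in\mathcal T$ and $|\mathcal L_\ell\phi|_a\le C\|\ell\|\,|\phi|_{a+1}$.

## 4. Proof of Theorem 1

Let $v$ be any Lipschitz solution with $|\nabla v|\le L$, and let $X$ be its flow. Fix $x$ and $j$, and put
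$$V(t)=v(t)^{X(x,t),\,j}.$$
This is again a Lipschitz solution, with $|\nabla V|\le L$ and $V(0,t)=0$. Its flow is $\Phi(t)=X(\cdot,t)^{x,j}$. Define $\ell,A,w$ as above, so that $\|\ell\|\le CL$. We abbreviate $\alpha_j(t)=\alpha_j(v(t);X(x,t))$, and similarly for $\bar\alpha_j,b_j,B_j$. Let $\kappa=1/100$.

**Lemma 4.1.** *For $Lt\le\kappa$ we have $\partial_t(w\circ\Phi)=F\circ\Phi$, where*
$$F=-Aw+\Pi(V\cdot\nabla w)+\mathcal K\big((\nabla V+A)w\big).\tag{4.1}$$
*Moreover,*
$$\|w(t)\circ\Phi(t)-w(0)\|\le CLt\,b_j(0),\qquad b_j(t)\le Cb_j(0),\tag{4.2}$$
$$\tfrac d{dt}(V,\phi)=(V,\mathcal L_\ell\phi)+\mathcal R(w,\phi)\qquad(\phi\in\mathcal T),\tag{4.3}$$
$$\bar\alpha_j(t)\le C\big(\bar\alpha_j(0)+tB_j(0)\big).\tag{4.4}$$

**Proof.** The field $\Theta=V(t)-V(0)+\int_0^tV\cdot\nabla V\,d\tau$ is a gradient and lies in $\mathcal H$. Testing it with $\mathbb P\phi$ and using (3.5) gives (4.3). By (3.4) and Lemma 3.1,
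$$(I-\Pi)\Theta=\int_0^t\mathcal K\big((\nabla V+A)w\big)d\tau.\tag{4.5}$$
Since $(I-\Pi)(V\cdot\nabla V)=V\cdot\nabla w-\Pi(V\cdot\nabla w)+Aw$, this says that $\partial_tw+V\cdot\nabla w=F$. In particular $w$ is locally $H^1$ in space-time, so the chain rule applies to $w\circ\Phi$.

For $P\in\mathcal P_1$,
$$(V\cdot\nabla w,P\mu)=-(w,(V\cdot\nabla)(P\mu)).\tag{4.6}$$
As $|V|\le L|y|$, we conclude that $\|F\|\le CL\|w\|$. Also $\|\nabla\Phi-I\|_\infty\le e^{Lt}-1$. Gronwall's lemma gives (4.2).

To prove (4.4), fix $t$ and let $\phi$ be admissible in the definition of $\alpha_j$. Put $\phi_\tau(y)=\phi(M(\tau)y)$, where $\dot M=-MA$ and $M(t)=I$. Since $M$ stays close to $I$, we have $\phi_\tau\in\mathcal T$ and $|\phi_\tau|_m\le C_m|\phi|_m$. Moreover $\partial_\tau\phi_\tau+(Ay\cdot\nabla)\phi_\tau=0$, so
$$\tfrac d{d\tau}(V,\phi_\tau)=(V,\mathcal L^0_\ell\phi_\tau)+\mathcal R(w,\phi_\tau),\qquad\mathcal L_\ell^0\phi=(\ell(0)\cdot\nabla)\phi+A^\top(2\mathbb Q-I)\phi.$$
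The operator $\mathcal L^0_\ell$ loses no decay: $|\mathcal L_\ell^0\phi|_m\le C_mL|\phi|_m$. By (2.1) and (4.2),
$$\alpha_j(t)\le C\sum_{|i-j|\le4}\Big(\alpha_i(0)+L\int_0^t\alpha_i\,d\tau\Big)+Ct\,b_j(0)^2.$$
Convolve in $j$ with $2^{-|j|}$ and apply Gronwall's lemma. ∎

Summing over $j$ and using (2.3), we obtain for $Lt\le\kappa$
$$G(v(t))\le CG(v_0),\qquad D_a(v(t))\le C\big(D_a(v_0)+tG(v_0)^2\big).\tag{4.7}$$
By iteration, every Lipschitz solution with $v_0\in\mathscr X_a$ is bounded in $\mathscr X_a$.

**1. Existence.** Solve (1.2) with $A_\infty(0)=A_\infty(v_0)$. While $tK$ is small, the solution is trace-free and bounded by $2K$, and $A_\infty(t)x$ solves the Euler equations. Let $u_0^N$ be finite partial sums of the expansion (1.5) of $v_0$, with divergence-free profiles. By (2.4) and (2.5), the fields $A_\infty(0)x+u_0^N-u_0^N(0)$ are bounded by $CK$ in $\mathscr X_a$ and converge locally uniformly to $v_0$.

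We seek solutions $v^N=A_\infty(t)x+MU(M^{-1}x,t)$, where now $\dot M=A_\infty M$ and $M(0)=I$. The equations become
$$\partial_tU+U\cdot\nabla U+2M^{-1}A_\infty MU+(M^\top M)^{-1}\nabla q=0,\qquad\nabla\cdot U=0,\qquad U(0)=u_0^N.$$
The pressure is removed by a Fourier multiplier, namely the projection onto divergence-free fields that is orthogonal for the scalar product $(M\cdot,M\cdot)$. The usual energy estimate reads
$$\tfrac d{dt}\|MU\|_{H^s}\le C_s(K+\|\nabla U\|_\infty)\|MU\|_{H^s}.$$
The classical regularization argument [11, Ch. 3] gives a solution in every $H^s$, which continues as long as $\|\nabla U\|_\infty$ stays bounded.

Let $L_N(t)=\sup_{\tau\le t}\|\nabla v^N(\tau)\|_\infty$. If $tL_N(t)\le\kappa$ and $tK$ is small, then (2.5) and (4.7) give $L_N(t)\le C_1K$. By continuity, $v^N$ exists and obeys this bound up to a time $T_0=1/(CK)$ independent of $N$.

Let $V^N$ be the field $V$ associated with $v^N$, $x=0$ and $j=0$, and let $w^N=(I-\Pi)V^N$. The $w^N$ are uniformly Lipschitz in space. They are also uniformly Lipschitz in time with values in $\mathcal H$. A subsequence therefore converges locally uniformly.

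To control the affine parts, apply (2.5) and (4.4):
$$|\nabla S_JV^N(0,t)-A_\infty(t)|\le C\sum_{j<J}\big(\bar\alpha_j(u_0^N;0)+T_0B_j(u_0^N;0)\big).$$
By Lemma 2.1, the summands are dominated by a summable sequence independent of $N$. The right side thus tends to $0$ as $J\to-\infty$, uniformly in $N$ and $t$. Since
$$\nabla\Pi V^N=\nabla S_JV^N(0,t)-\nabla S_Jw^N(0,t),$$
these matrices converge uniformly along the subsequence. As $V^N(0,t)=0$, the fields $V^N$ converge locally uniformly to a Lipschitz solution $v$ with datum $v_0$. By (4.7), $\|v(t)\|_{\mathscr X_a}\le CK$. The tail estimate above gives $A_\infty(v(t))=A_\infty(t)$, so $v$ is normalized.

**2. The pressure.** Let $g=-\mathcal K((\nabla V+A)w)$, formed with $V=v$. By (3.4), $g$ is a gradient and $\nabla\cdot g+\operatorname{tr}(\nabla v)^2$ is constant in space. These properties survive translation and rescaling. Hence $(I-\Pi)g^{x,j}$ is given by the same formula with $V=v^{x,j}$. Lemma 3.1 and (3.4) yield
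$$b_j(g;x)\le CKb_j(v;x),\qquad\alpha_j(g;x)\le C\big(K\alpha_j(v;x)+b_j(v;x)^2\big).$$
Thus $\sum_j|\nabla\Delta_jg|$ is bounded. Since $g\in\mathcal H$, it follows that $g$ is Lipschitz, with $D_a(g)+G(g)\le CK^2$.

Define the gradient field
$$\nabla p=g-g(0)-A_\infty(g)x-\tfrac1n\operatorname{tr}(A_\infty(t)^2)x.$$
By (4.5), $v(t)-v_0+\int_0^t(v\cdot\nabla v+\nabla p)\,d\tau$ is affine, and it vanishes at $0$. Apply the rescaling $f\mapsto R^{-1}f(R\,\cdot)$ and let $R\to\infty$ in distributions. By (1.2), the linear part vanishes as well. So $p$ is the pressure, and $\|\nabla p\|_{\mathscr X_a}\le CK^2$.

**3. Stability.** Let $v^1,v^2$ be normalized solutions bounded by $CK$ in $\mathscr X_a$, with $tK$ small. Put
$$\varepsilon_0=\|v_0^1-v_0^2\|_{\mathscr X_a},\qquad\delta=\delta(t)=\sup_{\tau\le t}\|\nabla v^1\circ X^1-\nabla v^2\circ X^2\|_\infty(\tau).$$
The equation for $\nabla X^i$ gives $\|\nabla X^1-\nabla X^2\|_\infty\le Ct\delta$.

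Fix $x,j$ and form $V^i,\ell^i,w^i,\Phi^i,F^i$. Lemma 3.2 applies to $\Psi=\Phi^2\circ(\Phi^1)^{-1}$ with $\epsilon\le Ct\delta$. We have $|\nabla V^2\circ\Psi-\nabla V^1|\le\delta$, and hence
$$|V^2\circ\Psi-V^1|+|V^2-V^1|\le C\delta|y|,\qquad\|\ell^1-\ell^2\|\le C\delta.\tag{4.8}$$

Let $b=b_j(v_0^1;x)+b_j(v_0^2;x)$, $b'=b_j(v_0^1-v_0^2;x)$ and $z=w^2\circ\Psi-w^1$. We compare the three terms of (4.1). For the first, use (4.8). For the second, change variables in (4.6) and use (3.3) and (4.8). For the third, use (3.1) and the boundedness of $\mathcal K$. Together with (4.2), this gives
$$\|F^2\circ\Psi-F^1\|\le CK\|z\|+C\delta b.$$
Since $z\circ\Phi^1=w^2\circ\Phi^2-w^1\circ\Phi^1$, Gronwall's lemma yields $\|z\|\le C(b'+t\delta b)$. By (3.2),
$$|\mathcal R(w^1,\phi)-\mathcal R(w^2,\phi)|\le C|\phi|_{a+1}(bb'+t\delta b^2).\tag{4.9}$$

Let $\gamma_j(t)$ be defined like $\alpha_j(\,\cdot\,;0)$, with $a+1$ in place of $a$, for the field
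$$v^1(X^1(x,t)+\cdot\,,t)-v^2(X^2(x,t)+\cdot\,,t).$$
Transport the test function as in Lemma 4.1, using $A^1=\nabla\ell^1$. Then
$$\tfrac d{d\tau}(V^1-V^2,\phi_\tau)=(V^1-V^2,\mathcal L^0_{\ell^1}\phi_\tau)+(V^2,\mathcal L_{\ell^1-\ell^2}\phi_\tau)+\mathcal R(w^1,\phi_\tau)-\mathcal R(w^2,\phi_\tau).$$
The second term loses one power of decay. It is bounded by $C\delta\,\bar\alpha_j(v^2;X^2)$.

Put $\Gamma=\sum_j\gamma_j$, which is at most $CK$. Summing over $j$ and using (2.1), (2.3) and (4.9), we find
$$\Gamma(t)\le C\varepsilon_0+CK\int_0^t\Gamma\,d\tau+CtK\delta+Ct(K\varepsilon_0+t\delta K^2).$$
Thus $\Gamma(t)\le C(\varepsilon_0+tK\delta)$, uniformly in $x$. By (1.2), $|A_\infty^1-A_\infty^2|\le C\varepsilon_0$. Now (2.5) gives $\delta\le C\varepsilon_0+CtK\delta$. After decreasing $T_0$ by a fixed factor, we obtain $\delta\le C\varepsilon_0$. With (4.8) for $x=0$ and $j=0$, this proves (1.4).

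**4. Uniqueness.** Two normalized Lipschitz solutions with datum $v_0$ are bounded in $\mathscr X_a$, by (4.7). Apply Step 3 with $\varepsilon_0=0$ on successive short intervals. ∎

## 5. Proof of Theorem 2

Since $D_a$ decreases in $a$, part (i) follows from (2.4) and Theorem 1.

For part (ii), call a divergence-free Lipschitz field $f$ *$N$-bad* if there is $\rho>0$ with the following property. No Lipschitz solution on $[0,1/N]$ with $|\nabla v|\le N$ has an initial value in $f+h+\mathcal P_1$ with $\|\nabla h\|_\infty<\rho$. By a *finite sum* we mean a sum (1.5) with finitely many nonzero profiles, all divergence-free.

**Lemma 5.1.** *Suppose that (1.6) fails. Let $U$ be a finite sum, $N\in\mathbb N$ and $\eta>0$. There is a finite sum $u$ with $|\varphi_{jk}|_N\le\eta$ and $\|\nabla u\|_\infty\le\eta$ such that $U+u$ is $N$-bad.*

The lemma implies (ii). Construct $u_1,u_2,\dots$ inductively so that $u_1+\dots+u_N$ is $N$-bad with radius $\rho_N$, taking $\eta=2^{-N}\min(1,\rho_1,\dots,\rho_{N-1})$ at step $N$. Then $v_0=\sum_N(u_N-u_N(0))$ is $C^1$, and $\|\nabla v_0\|_\infty\le1$. The sums of the profiles converge in every $|\cdot|_m$, uniformly in $j,k$. So $v_0$ is subordinate to $c$, by Lemma 2.1. Any Lipschitz solution satisfies $|\nabla v|\le N$ on $[0,1/N]$ for large $N$, so none starts in $v_0+\mathcal P_1$.

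**Proof of Lemma 5.1.** Constants may now depend on $N$, $U$ and $c$. Let $t_0=\kappa/N$.

### Case 1: $D_a(c)<\infty$ for some $a\ge n+3$, and $G(c)=\infty$

*1. A necessary inequality.* Let $R_j(f;x)$ be the matrix with entries $\mathcal R((I-\Pi)f^{x,j},\phi_{il})$, where $\phi_{il}=-e_i\partial_l\psi$. Note that $(f^{x,j},\phi_{il})=\partial_l\Delta_jf_i(x)$.

Let $v$ be a Lipschitz solution with $|\nabla v|\le N$. By (4.3), (3.2), (4.2) and (4.4), for $\tau\le t\le t_0$,
$$\Big|\tfrac d{d\tau}\big[\nabla\Delta_jv(X(x,\tau),\tau)\big]-R_j(v(0);x)\Big|\le C\big(\bar\alpha_j(0)+tB_j(0)\big).$$
For a finite interval $I\subset\mathbb Z$, the sum $\sum_{j\in I}\nabla\Delta_jv$ is a difference of two averages of $\nabla v$, so it is bounded by $C$. Integrating over $(0,t)$, we find that the initial value $f=v(0)$ satisfies
$$\Big|\sum_{j\in I}R_j(f;x)\Big|\le C\Big(t^{-1}+\sum_{j\in I}\bar\alpha_j(f;x)+t\sum_{j\in I}B_j(f;x)\Big),\qquad0<t\le t_0.\tag{5.1}$$
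Both sides are unchanged by adding affine fields and are continuous in the Lipschitz seminorm. So a field that violates (5.1) for some $x,I,t$ is $N$-bad.

*2. The contribution of one profile.* For a divergence-free Schwartz field $f$ let
$$H(f;x)=\nabla\mathbb P\big((f-f(x))\cdot\nabla f\big)(x)=(\nabla f(x))^2-\nabla^2\sum_{i,l}\partial_i\partial_l\mathcal N*(f_if_l)(x),$$
where $\Delta\mathcal N$ is the Dirac mass. This is a quadratic form in $f$. By (3.5),
$$\Big|H(f;x)+\sum_jR_j(f;x)\Big|\le C\|\nabla f\|_\infty D_a(f).\tag{5.2}$$

Fix a divergence-free $\varphi\in\mathcal A$ for which $E=\int\varphi\otimes\varphi$ is not a multiple of $I$. One may take $\varphi=(-\partial_2\chi,\partial_1\chi,0,\dots,0)$ with $\hat\chi$ supported near $\pm e_2$. As $|y|\to\infty$,
$$H(\varphi;y)=-\nabla^2h(y)+O(|y|^{-n-3}),\qquad h=E:\nabla^2\mathcal N=q(y)|y|^{-n-2},$$
where $q$ is a nonzero quadratic form.

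The matrix $\nabla^2h(y)$ never vanishes. If it did, homogeneity would make $\nabla h$ and $h$ vanish at $y$, and then $\nabla^2q=0$. Hence there are $\lambda_0,\kappa_1>0$ such that, for $|y|\ge\lambda_0$, some entry of $H(\varphi;y)$ has modulus at least $\kappa_1\langle y\rangle^{-n-2}$.

*3. Construction.* The indices with $|z_{jk}|<\lambda_0$ contribute at most $CD_a(c)^2$ to the sum defining $G(c)^2$. Sort the other indices according to that entry and its sign. Since $G(c)=\infty$, we find $x$ and a finite index set $\mathcal F$, on which the entry and the sign are the same, with
$$g^2=\sum_{\mathcal F}c_{jk}^2\langle z_{jk}\rangle^{-n-2}$$
as large as we please.

Put $u'=\sum_{\mathcal F}\pm c_{jk}2^{-j}\varphi(2^j\cdot-k)$. The average of $H(u';x)$ over all choices of signs is $\sum_{\mathcal F}c_{jk}^2H(\varphi;z_{jk})$. So some choice gives $|H(u';x)|\ge\kappa_1g^2$. By Lemma 2.1,
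$$\|\nabla u'\|_\infty+D_a(u')\le C,\qquad\sum_jB_j(u';x)\le Cg^2.$$

Fix $\varepsilon\in(0,1)$, independent of $g$, such that $u=\pm\varepsilon u'$ meets the two bounds involving $\eta$. By the parallelogram identity, one sign gives $|H(U+u;x)|\ge\kappa_1\varepsilon^2g^2-C$.

Take $f=U+u$ and $I=\mathbb Z$ in (5.1). By (5.2), the left side is at least $\kappa_1\varepsilon^2g^2-C$. The right side is at most $C(t^{-1}+1+t\varepsilon^2g^2)$. Choose $t$ small and then $g$ large, so that (5.1) fails. All the series converge absolutely, so it also fails for some finite $I$.

### Case 2: $D_m(c)=\infty$ for every $m$

Take $a=n+3$. For a matrix $A$ put $\Lambda A=A_{11}-A_{22}$. Let $\phi=\phi_{11}-\phi_{22}$, so that $(V,\phi)=\Lambda\nabla\Delta_0V(0)$.

*1. Two profiles.* Let $\varphi=(-\partial_2\chi,\partial_1\chi,0,\dots,0)$, where
$$\hat\chi=\xi_1\xi_2(\xi_1^2-\xi_2^2)\,r(\xi),$$
and $r\ge0$ is smooth, radial, nonzero and supported in $\mathcal C$. By symmetry, $\nabla\varphi(0)=0$ and $\nabla^2\varphi(0)=0$. For a divergence-free affine $\ell$ with $A=\nabla\ell$, we get
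$$(\varphi,\mathcal L_\ell\phi)=2\Lambda\nabla\mathbb Q(A\varphi)(0)=2(\partial_1^2-\partial_2^2)\Delta^{-1}\sum_i(A_{i2}\partial_i\partial_1\chi-A_{i1}\partial_i\partial_2\chi)(0).$$
By parity, only the terms containing $\partial_1\partial_2\chi$ survive. The right side is therefore $\Lambda A$ times a positive multiple of $\int\xi_1^2\xi_2^2(\xi_1^2-\xi_2^2)^2|\xi|^{-2}r\,d\xi$. We normalize $r$ so that
$$(\varphi,\mathcal L_\ell\phi)=\Lambda A.\tag{5.3}$$
The dilates $\varphi(2^d\cdot)$ with $d\ne0$ are orthogonal to $\mathcal L_\ell\phi$, because the spectra are disjoint.

Define $\varphi'$ in the same way from a multiple of $\xi_1\xi_2r(\xi)$, chosen so that $\Lambda\nabla\varphi'(0)=1$.

*2. Construction.* We choose $\varepsilon\in(0,1)$ small, then $s\ge3$ large, and then $\Sigma\geq1$ large. Let $m=N+n$. Since $c$ is bounded, $\sum_kc_{jk}\langle z_{jk}\rangle^{-m}\le C$ for all $x$ and $j$.

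As $D_m(c)=\infty$, we can find a point $x$, finite partial sums $d_j$ of these sums, and three consecutive finite intervals $I_-,I_0,I_+$, on each of which $\sum d_j\ge\Sigma$. Write their union as $I=\{j_0,\dots,j_1-1\}$, and put
$$\theta_j=\pm\frac{s\,d_j}{\sum_{I_\pm}d_i}\ \text{ on }I_\pm,\qquad\theta_j=0\ \text{ on }I_0,\qquad\theta_j'=\frac{\varepsilon d_j}{\sum_{I_0}d_i}\ \text{ on }I_0.$$
Let $u=u^\flat\pm u^\sharp$, where
$$u^\flat=\sum_I\theta_j2^{-j}\varphi(2^j(\cdot-x)),\qquad u^\sharp=\sum_{I_0}\theta_j'2^{-j}\varphi'(2^j(\cdot-x)).$$

This is a finite sum. Indeed, for $u^\flat$ take the profiles $(\theta_j/d_j)\langle z_{jk}\rangle^{-m}\varphi(\cdot-z_{jk})$ for those $k$ that occur in $d_j>0$, and likewise for $u^\sharp$. All profiles satisfy $|\varphi_{jk}|_m\le Cs/\Sigma$.

Since $|\nabla\varphi(y)|\le C\min(|y|,|y|^{-1})$, we have $\|\nabla u\|_\infty\le C(s/\Sigma+\varepsilon)$. Also $\sum\theta_j^2\le Cs^2/\Sigma$. So for small $\varepsilon$ and large $\Sigma$, the bounds involving $\eta$ hold and $\sum\theta_j^2\le1$.

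*3. An equation across scales.* Suppose that a Lipschitz solution $v$ with $|\nabla v|\le N$ on $[0,1/N]$ starts in $U+u+h+\mathcal P_1$. Write $v(0)=u^\flat+U'$. If $\|\nabla h\|_\infty$ is small enough, depending on $I$, then $\sum_I(\bar\alpha_j+B_j)(U';x)\le C$. Here and below, $C$ is independent of $s,\Sigma,x,I$. Lemmas 2.1 and 4.1 give, for $t\le t_0$,
$$\sum_I\bar\alpha_j(t)\le Cs,\qquad\sum_Ib_j(t)^2\le C.\tag{5.4}$$

Write $V_j,\ell_j,A_j$ for the quantities of Section 4 at $(x,j)$. Put $y_j(t)=\Lambda\nabla S_jv(X(x,t),t)$. Then
$$|y_j|\le C,\qquad y_{j+1}-y_j=(V_j,\phi),\qquad|y_j-\Lambda A_j|\le Cb_j(t).$$
In the linear term of (4.3), split
$$V_j(t)=(u^\flat)^{x,j}+(U')^{x,j}+\big(V_j(t)-V_j(0)\big).$$

By (5.3), the first part contributes $\theta_j\Lambda A_j(t)$. The second contributes $O(\bar\alpha_j(U';x))$. For the third, apply (4.3) again on $(0,t)$, with the fixed test function $\mathcal L_{\ell_j(t)}\phi$. This bounds its contribution by $C\int_0^t(\bar\alpha_j+b_j^2)\,d\tau$. Using (5.4) and $\sum_I|\theta_j|b_j\le C$, we obtain
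$$\tfrac d{dt}(y_{j+1}-y_j)=\theta_jy_j+e_j,\qquad\sum_I|e_j(t)|\le C(1+ts).\tag{5.5}$$

*4. The contradiction.* Let $\zeta=s^{2/3}$. Define weights $m_{j_0},\dots,m_{j_1}$ by
$$m_j=m_{j+1}(1+\theta_j/\zeta),\qquad m_j=1\ \text{ on }I_0.$$
They increase to $1$ and then decrease, and $m_{j_0},m_{j_1}\le e^{-s/(2\zeta)}$. Summation by parts gives
$$Y:=\sum_Im_{j+1}(y_{j+1}-y_j)=\sum_I(m_j-m_{j+1})y_j+m_{j_1}y_{j_1}-m_{j_0}y_{j_0}.$$
In particular $|Y|\le C$. Since $m_{j+1}\theta_j=\zeta(m_j-m_{j+1})$, (5.5) yields
$$|\dot Y-\zeta Y|\le C\big(\zeta e^{-s/(2\zeta)}+1+ts\big).$$
Multiply by $e^{-\zeta t}$ and integrate over $(0,t_0)$. We get
$$|Y(0)|\le C\big(e^{-\zeta t_0}+e^{-s/(2\zeta)}+\zeta^{-1}+s\zeta^{-2}\big).$$
The right side tends to $0$ as $s\to\infty$. We take $s$ so large that it is less than $\varepsilon/2$.

On the other hand, $Y(0)=\sum_Im_{j+1}\Lambda\nabla\Delta_jv(x,0)$. Affine fields contribute nothing to this sum. Neither does $u^\flat$, because $\nabla\varphi(0)=0$. The term $\pm u^\sharp$ contributes $\pm\varepsilon$. Choose its sign so that $U\pm u^\sharp$ contributes at least $\varepsilon$ in modulus. Then $|Y(0)|\ge\varepsilon/2$ whenever $\|\nabla h\|_\infty$ is small. This contradiction shows that $U+u$ is $N$-bad. ∎

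## 6. Proof of Corollary 1.4

The positive assertions in (a) and (b) follow from (1.3), the inequality $G\le D_{n+2}$, and Theorem 1.

**(a)** Let $c_{j0}=1/j$ for $j\ge1$, and $c_{jk}=0$ otherwise. Evaluating at $x=0$ shows that $D_a(c)=\infty$ for all $a$. For any subordinate field $u$, Taylor's formula gives
$$\beta_j^{(\infty)}(u;x)\le C\sum_{i\ge1}2^{-|i-j|}/i.$$
So $u\in\mathscr L^1_{q(p,1)}$ for all $p$ and all $q>1$. Theorem 2(ii) applies.

**(b)** Let $\sigma>0$, $\lambda_j=j^\sigma$ and $M\in\mathbb N$. For $j\ge1$, put $c_{jk}=1$ if $k\in M\mathbb Z^n$ and $|k-\lambda_je_1|\le\lambda_j/4$. Put $c_{jk}=0$ otherwise.

For $a>n$, the sum $\sum_kc_{jk}\langle2^jx-k\rangle^{-a}$ is always bounded. It is $O(\lambda_j^{n-a})$ unless $2^j|x|\in[\lambda_j/2,2\lambda_j]$, which happens for a bounded number of $j$. At $x=0$ it is comparable to $\lambda_j^{n-a}$ for large $j$. Since $G(c)^2=D_{n+2}(c)$ here, we obtain
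$$D_a(c)<\infty\iff\sigma(a-n)>1,\qquad G(c)<\infty\iff\sigma>\tfrac12.$$
For $\sigma=\frac12$, Theorem 2(ii) and (2.4) give a field that has $D_a<\infty$ for every $a>n+2$ and generates no Lipschitz solution.

**(c)** Take $\sigma=1/q>\frac12$. Let $u$ be the field (1.5) with a single nonzero divergence-free profile $\varphi$ whose spectrum lies in $\mathcal C$. Then $u\in\mathscr X_{n+2}$. Choose $M$ so large that the Gram matrix of the translates $\varphi(\cdot-k)$, $k\in M\mathbb Z^n$, is strictly diagonally dominant.

For large $j$, define $d=d(j)$ by $2^d\le\lambda_j<2^{d+1}$, and put $\phi=\sum_kc_{jk}\varphi(2^d\cdot-k)$. Then $|\phi|_{n+2}\le C$, and $\phi$ is orthogonal to $\mathcal P_1$. Different scales are orthogonal, so
$$(u^{0,j-d},\phi)=2^{-d(n+1)}\Big\|\sum_kc_{jk}\varphi(\cdot-k)\Big\|_{L^2}^2\ge C^{-1}\lambda_j^{-1}.$$
By (2.6), $\lambda_j^{-1}\le C\sum_{i\ge0}2^{-i}\beta^{(1)}_{j-d-i}(u;0)$. The map $j\mapsto j-d(j)$ has bounded multiplicity, and $\sum_j\lambda_j^{-q}=\infty$. Young's inequality shows that $u\notin\mathscr L^1_{q(1,1)}$. ∎
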